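\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sk}{\mathsf{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dW}{\mathbf{d}_{\mathrm{Was}}}
\newcommand{\eps}{\varepsilon}
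\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title{Wasserstein distances between ERGMs and Erd\H{o}s--R\'enyi models\\ across the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winstein showed that a non-critical, globally optimal well of a nondegenerate ferromagnetic exponential random graph model (ERGM) lies at Hamming--Wasserstein distance $\Theta(n^{3/2})$ from the corresponding Erd\H{o}s--R\'enyi model, and left the critical case open. We allow coefficients of arbitrary sign and size, and arbitrary local maximizers of the free energy, critical or not. The answer is governed by an explicit stability index $\chi$, and only the borderline case $\chi=1$ is excluded. If $\chi>1$, the distance is $\Theta(n^2)$. If $\chi<1$ and the well is non-critical, it is $\Theta(n^{3/2})$, with explicit constants, unless an effective wedge coefficient and an effective triangle coefficient both vanish. For critical wells we find the exponent, and the leading constant whenever the exponent exceeds $3/2$. In particular, the $n^{3/2}$ law fails at every critical global maximizer of every ferromagnetic model: at a maximum of order $2k\ge4$ the distance is asymptotic to an explicit multiple of $n^{2-1/(2k-1)}$.

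We also show that two stable non-critical wells of the same density are at distance $O(n)$ if their effective coefficients agree, and $\Theta(n^{3/2})$ otherwise. The main tool is a description of how a well evolves when its edges are resampled independently.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{exponential random graph model} (ERGM) gives a simple graph $x$ on $[n]$ probability proportional to $e^{n^2\sH(x)}$, where the Hamiltonian $\sH$ is a linear combination of subgraph densities. If the nonlinear terms have positive coefficients, the model is called \emph{ferromagnetic}. It is then essentially a finite mixture of \emph{wells} $\cM(n,p)$, each of which is close to the Erd\H{o}s--R\'enyi model $\cG(n,p)$ in cut distance \cite{CD13}.

How many edges must be changed to turn a sample of $\cG(n,p)$ into a sample of $\cM(n,p)$? Winstein \cite[Theorem 1.1]{Win26} proved that the answer is $\Theta(n^{3/2})$. Besides a nondegeneracy condition, he assumed that the model is ferromagnetic, that $p$ maximizes the free energy globally, and that this maximum is non-critical. He pointed out that it was unclear whether the result holds at criticality. In this article we drop all three assumptions. The $n^{3/2}$ law extends well beyond the first two, but it fails without the third. For instance, at the critical point of the edge--triangle model the answer is
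\begin{equation}\label{eq:example}
 (1+o(1))\cdot\tfrac12\left(\tfrac{11}{36}\right)^{1/3}n^{5/3}.
\end{equation}

\subsection{Problem setup and related works}

We identify graphs on $[n]$ with elements of $\{0,1\}^N$, where $N=\binom n2$, and write $|x|$ for the number of edges of $x$. Fix graphs $G_0,\dots,G_K$, each with at least one edge, where $G_0$ is a single edge. Let $G_j$ have $\sv_j$ vertices, $\se_j$ edges, $\mathsf s_j$ wedges (pairs of adjacent edges) and $\mathsf t_j$ triangles. For \emph{any} $\beta\in\R^{K+1}$, set
\[
 \sH(x)=\sum_{j=0}^K\beta_j\,\ft(G_j,x),
\]
where $\ft(G,x)$ is the probability that a uniformly random map from the vertices of $G$ to $[n]$ is a homomorphism into $x$. The model is ferromagnetic if $\beta_j>0$ for all $j\ge1$.

Let $\partial_ef(x)=f(x^{+e})-f(x^{-e})$ be the change in $f$ caused by adding the edge $e$, and let $\Lip(f)=\max_{e,x}|\partial_ef(x)|$. The \emph{Hamming--Wasserstein distance} $\dW(\mu,\nu)$ is the least expected number of edges at which coupled samples of $\mu$ and $\nu$ differ. By duality, it is the maximum of $\E_\mu f-\E_\nu f$ over $\Lip(f)\le1$.

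\subsubsection{Wells and their stability}

We view graphs as graphons $W:[0,1]^2\to[0,1]$, and write $\oW=\iint W$ and $\|W\|_\square=\sup_{S,T}|\iint_{S\times T}W|$. By the counting lemma, $\sH$ extends to a function of graphons which is Lipschitz in this norm \cite{Lov12}. The free energy of a graphon, and its restriction to constants, are
\[
 \cF(W)=\sH(W)-\iint I(W),\qquad L(q)=\sH(q)-I(q),\qquad I(q)=\tfrac12\big(q\log q+(1-q)\log(1-q)\big).
\]
Any local maximizer $p$ of $L$ lies in $(0,1)$, and by analyticity
\begin{equation}\label{eq:order}
 L(p+t)=L(p)-At^{2k}+O(|t|^{2k+1})
\end{equation}
for some $A>0$ and some integer $k\ge1$. We call $p$ \emph{critical} if $k\ge2$. The well $\cM(n,p)$ is the ERGM conditioned on $\cB_p^\eta=\{W:\|W-p\|_\square<\eta\}$, where $\eta>0$ is any sufficiently small constant.

To see whether a single vertex can profit from changing its degree from $qn$ to $yn$, define
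\[
 P_q(y)=\sum_j\beta_j\sum_{w\in\mathcal V(G_j)}y^{\deg w}q^{\se_j-\deg w},\qquad
 V_q(y)=P_q(y)-P_q(q)-P_q'(q)(y-q),
\]
and let $J_q(y)=y\log\frac yq+(1-y)\log\frac{1-y}{1-q}$. The \emph{stability index} is the largest ratio of energy gained to entropy lost:
\[
 \chi(q)=\sup_{y\in[0,1]\setminus\{q\}}\frac{V_q(y)}{J_q(y)}.
\]
We also define the \emph{effective wedge and triangle coefficients}
\[
 a(q)=2q(1-q)\sum_j\beta_j\mathsf s_jq^{\se_j-2},\qquad
 b(q)=6\big(q(1-q)\big)^{3/2}\sum_j\beta_j\mathsf t_jq^{\se_j-3}.
\]
The ratio $V_q(y)/J_q(y)$ extends to a continuous function on $(0,1)\times[0,1]$, equal to $a(q)$ at $y=q$. Thus $\chi$ is continuous and $a\le\chi$. Finally, where $a(q)<1$, set
\begin{align}
 \sH_1(q)&=\sum_j\beta_j\Big(-\se_jq^{\se_j}+\sum_{\{u,v\}\notin\mathcal E(G_j)}\big(q^{\se_j-\sk(u,v)}-q^{\se_j}\big)\Big),\notag\\
 L_1(q)&=I(q)+\sH_1(q)-\tfrac12\big(a(q)+\log(1-a(q))\big)+\tfrac1{12}b(q)^2.\label{eq:L1}
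\end{align}
The inner sum is over pairs of distinct non-adjacent vertices of $G_j$, and $\sk(u,v)$ is the number of their common neighbors. The function $L_1$ is the first finite-size correction to $L$.

\subsubsection{Earlier results}

Reinert and Ross \cite{RR19} proved the upper bound $O(n^{3/2})$ at high temperature. Bounds with an extra logarithmic factor were obtained from concentration inequalities in \cite{GN24} and extended to low temperature in \cite{Win25a,MW26}. Ding and Fang \cite{DF24} showed that $n^{3/2}$ is attained in a triangle-free example. They also proved that a triangle-free ferromagnetic model in the Dobrushin regime is within $O(n)$ of a two-star model, and left models with triangles open. The two-sided bound of \cite{Win26} rests on metastable mixing \cite{BNN24} and an approximate FKG inequality \cite{MW26}, both of which need ferromagnetism and global optimality. Negative coefficients have been treated under smallness conditions \cite{RR19,LLL26}.

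At criticality, the law of the \emph{edge count} was recently determined by Liu, Shao, Shi and Xu \cite{LSSX26} for the edge--triangle model, and by Miao and Zhao \cite{MZ26} for single-phase ferromagnetic models built from injective counts. They found that the edge density is displaced from $p$ by order $n^{-1/(2k-1)}$. The constant $(11/36)^{1/3}$ appears in \cite{LSSX26}, and the injective version of $L_1$, including the sign of its derivative, appears in \cite{MZ26}. For those models, this displacement already gives a lower bound on $\dW$. Our contribution there is the matching upper bound, which concerns the whole graph.

\subsection{Statement of results and some proof ideas}

Throughout, $\sigma=\sqrt{p(1-p)}$, and $a,b$ without arguments mean $a(p),b(p)$.

\begin{theorem}\label{thm:main}
Let $\beta\in\R^{K+1}$, let $p$ be a local maximizer of $L$, let $k,A$ be as in \eqref{eq:order}, and put $\Delta_n=\dW(\cM(n,p),\cG(n,p))$.
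\begin{enumerate}[label=(\alph*)]
\item If $\chi(p)>1$, then $\Delta_n=\Theta(n^2)$.
\item If $\chi(p)<1$ and $k=1$, then $\Delta_n=\Theta(n^{3/2})$ unless $a=b=0$, in which case $\Delta_n=O(n)$. More precisely, with $s=(1-a)^{-1/2}$ and a constant $c_p>0$ depending only on $p$,
\begin{equation}\label{eq:constants}
 \max\Big\{\frac{\sigma|s-1|}{\sqrt{2\pi}},\,c_p|b|\Big\}-o(1)\le\frac{\Delta_n}{n^{3/2}}
 \le\frac{\sigma}{\sqrt{2\pi}}\Big(\sqrt2\,|s-1|+\frac{|b|}3\Big)+o(1).
\end{equation}
\item If $\chi(p)<1$ and $k\ge2$, then $\cM(n,p)$ is within $O(n^{3/2})$ of a mixture of Erd\H{o}s--R\'enyi models. Let $m$ be the least $i\in\{1,\dots,k-1\}$ with $L_1^{(i)}(p)\ne0$, or $m=k$ if there is none, and let $B=L_1^{(m)}(p)/m!$. Define $\alpha\le\frac12$ and $\gamma>0$ by
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l}
case&$\alpha$&$\gamma$\\\hline
$m<k$, and $m$ is odd or $B>0$&$1/(2k-m)$&$(m|B|/(2kA))^\alpha$\\
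$m<k$, $m$ is even and $B<0$&$1/m$&mean of $|y|$ for the density $\propto e^{By^m}$\\
$m=k$&$1/k$&mean of $|y|$ for the density $\propto e^{By^k-Ay^{2k}}$
\end{tabular}
\end{center}
Then $\Delta_n=\Theta(n^{2-\alpha})$. If $\alpha<\frac12$, then $\Delta_n=(\gamma/2+o(1))\,n^{2-\alpha}$.
\end{enumerate}
\end{theorem}

For ferromagnetic models and global maximizers, no case is left out.

\begin{corollary}\label{cor:ferro}
Suppose that the model is ferromagnetic and that some $G_j$ has two adjacent edges. Let $p$ be any global maximizer of $L$. Then $\Delta_n=\Theta(n^{3/2})$ if and only if $p$ is non-critical. If $p$ is critical, then $L_1'(p)<0$ and
\[
 \Delta_n=(1+o(1))\cdot\frac12\Big(\frac{|L_1'(p)|}{2kA}\Big)^{1/(2k-1)}n^{2-1/(2k-1)}.
\]
\end{corollary}

At the critical point of the edge--triangle model, $\beta=(\frac12\log2-\frac34,\frac9{16})$, $p=\frac23$, $k=2$, $A=\frac{81}{64}$ and $L_1'(p)=-\frac{99}{64}$. This gives \eqref{eq:example}.

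Our last result replaces $\cG(n,p)$ by a second well. It shows that in case (b), $\Delta_n$ depends on the model only through $(p,a,b)$, up to an error $O(n)$. It also provides a comparison of the kind proved in \cite{DF24}, with triangles allowed and no Dobrushin condition.

\begin{theorem}\label{thm:two}
Let $\cM(n,p)$ and $\cM'(n,p)$ be wells of two ERGMs at the same $p$, both as in Theorem \ref{thm:main}(b). Then $\dW(\cM(n,p),\cM'(n,p))$ is $O(n)$ if the two models have the same effective coefficients $(a,b)$, and is $\Theta(n^{3/2})$ otherwise.
\end{theorem}

Some questions remain. We do not prove that $\Delta_n/n^{3/2}$ converges when the exponent is $3/2$, although for $b=0$ the bounds in \eqref{eq:constants} differ only by a factor $\sqrt2$. We give no lower bound in case (b) when $a=b=0$. We also do not treat $\chi(p)=1$. This last case occurs only for a Lebesgue-null set of $\beta$: the index $\chi(p)$ does not involve $\beta_0$ and is positively homogeneous in $(\beta_1,\dots,\beta_K)$, while $L'(p)=0$ expresses $\beta_0$ as a smooth function of $(p,\beta_1,\dots,\beta_K)$.

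Let us describe the proofs. As in \cite{Win26,FLSW25}, the conditional probability of an edge is approximated by a combination of local wedge and triangle counts. We derive this from a triangular system of equations for the joint moments of the edges, so neither monotonicity nor mixing is needed. The central observation is that the approximation \emph{keeps its form}, with explicitly changing coefficients, as the edges are gradually resampled from $\cG(n,p)$. Integrating along this path, in the manner of Otto and Villani \cite{OV00}, gives the upper bound. Running the path backwards gives the $O(n)$ bound in Theorem \ref{thm:two}.

For $a\ne0$, the lower bound comes from degrees, following an idea of Chris Jones recorded in \cite[Section 5.3]{Win26}. For $a=0$ this argument gives nothing, and we use the signed triangle count of \cite{BDER16}. That statistic is not Lipschitz at the right scale, so we regularize it by an infimal convolution. Finally, we write a critical well as a mixture of non-critical wells of \emph{non-ferromagnetic} models. Arbitrary signs are therefore used even for Corollary \ref{cor:ferro}.

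\subsection{Outline of the article}

Section \ref{sec:stability} turns the condition $\chi(p)<1$ into a priori estimates and proves Theorem \ref{thm:main}(a). Section \ref{sec:moments} expands the joint moments of the edges. Section \ref{sec:was} proves Theorem \ref{thm:main}(b) and Theorem \ref{thm:two}, and Section \ref{sec:critical} proves Theorem \ref{thm:main}(c) and Corollary \ref{cor:ferro}.

\section{Stability and its consequences}\label{sec:stability}

In this section we show that stability against changing one vertex implies stability against all perturbations of small cut norm. We then deduce that all degrees and codegrees in the well are close to their Erd\H{o}s--R\'enyi values.

If $L'(p)=0$, then $P_p'(p)=2\sH'(p)=2I'(p)$, so
\begin{equation}\label{eq:row}
 V_p(y)-J_p(y)=\big(P_p(y)-2I(y)\big)-\big(P_p(p)-2I(p)\big).
\end{equation}
Hence the graphon $W^{y,\eps}(t,t')$ which equals $y$ when $\min(t,t')<\eps$, and $p$ otherwise, satisfies
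\begin{equation}\label{eq:strip}
 \cF(W^{y,\eps})=L(p)+\eps\big(V_p(y)-J_p(y)\big)+O(\eps^2).
\end{equation}

\subsection{A quadratic gap in the free energy}

\begin{lemma}\label{lem:ferro}
If the model is ferromagnetic and $p$ is a global maximizer of $L$, then $a\le\frac12$ and $\chi(p)<1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ferro}]
Since $2\mathsf s_j\le\se_j(\se_j-1)$ and $L''(p)\le0$, we have $a\le\sigma^2\sH''(p)\le\frac12$. The weighted AM--GM inequality gives $y^dp^{\se-d}-p^\se\le\frac d\se(y^\se-p^\se)$ for $0\le d\le\se$, with equality when $d=\se$, as is the case for $G_0$. Summing over vertices and using \eqref{eq:row}, we get
\[
 V_p(y)-J_p(y)\le2(L(y)-L(p))\le0.
\]
If some $G_j$ has at least two edges, it has a vertex with $0<d<\se_j$, so the first inequality is strict for $y\ne p$. Otherwise $V_p=0$. In either case the continuous extension of $V_p/J_p$ is less than $1$ on $[0,1]$.
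\end{proof}

\begin{proposition}\label{prop:gap}
If $\chi(p)<1$, there is $c>0$ such that, for small enough $\eta$,
\[
 \cF(W)\le L(\oW)-c\|W-\oW\|_2^2\qquad\text{for all }W\in\cB_p^\eta.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Choose $\eps\in(0,1)$ with $\chi\le(1-\eps)^2$ near $p$. Put $q=\oW$, $g=W-q$ and $d(t)=\int g(t,t')\,dt'$. Then $\|g\|_\square\le2\eta$, $\int d=0$, $\|d\|_1\le4\eta$ and $\|d\|_2\le\|g\|_2$.

Expand $\ft(G_j,q+g)=\sum_Fq^{\se_j-|F|}\ft(F,g)$ over sets $F$ of edges of $G_j$. A star with $i\ge2$ edges has $\ft(F,g)=\int d^i$, and these stars together contribute $\int V_q(q+d)$ to $\sH(W)$. If $F$ has a component which is a single edge, then $\ft(F,g)=0$. Every other nonempty $F$ contains a triangle, a path with three edges, or two vertex-disjoint wedges. Since $|g|\le1$, this gives $|\ft(F,g)|\le\|g\|_2^3$. Integrating first over the endpoints of one edge also gives $|\ft(F,g)|\le4\|g\|_\square$. Interpolating between the two bounds,
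\begin{equation}\label{eq:energy}
 \sH(W)-\sH(q)=\int V_q(q+d)+O(\eta^{1/3}\|g\|_2^2).
\end{equation}

Next, $J_q(y)=\sup_\lambda\{\lambda(y-q)-\Lambda(\lambda)\}$, where $\Lambda(\lambda)=\log(1-q+qe^\lambda)-q\lambda$. Let $\lambda(y)$ be the maximizer over a fixed interval $[-C,C]$. For large $C$ this restricted supremum equals $J_q(y)$ near $y=q$, and it converges uniformly to $J_q(y)$ as $C\to\infty$. We may therefore fix $C$ so that it is at least $(1-\eps)J_q(y)$ for all $y$ and all $q$ near $p$. Put $\lambda_t=\lambda(q+d(t))$. Then $\lambda_t=d(t)/(q(1-q))+O(d(t)^2)$, so $\int\lambda_t\,dt=O(\|d\|_2^2)$. Since $\Lambda'''$ is bounded,
\[
 \Lambda(\lambda+\lambda')=\Lambda(\lambda)+\Lambda(\lambda')+q(1-q)\lambda\lambda'+O\big(|\lambda\lambda'|(|\lambda|+|\lambda'|)\big).
\]
Use the trial value $\lambda_t+\lambda_{t'}$ for $J_q(W(t,t'))$ and integrate. As $\|d\|_2^4\le\|d\|_1\|d\|_2^2$, we obtain
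\[
 \frac12\iint J_q(W)\ge(1-\eps)\int J_q(q+d)-O(\eta\|g\|_2^2).
\]
Combine this with \eqref{eq:energy}, with $V_q\le(1-\eps)^2J_q$, and with $\iint I(W)-I(q)=\frac12\iint J_q(W)$. The result is
\[
 \cF(W)-L(q)\le-\frac\eps2\iint J_q(W)+O(\eta^{1/3}\|g\|_2^2).
\]
Pinsker's inequality $J_q(W)\ge2g^2$ finishes the proof.
\end{proof}

\subsection{Localization}

The next lemma is a quantitative form of the variational principle of \cite{CD13}.

\begin{lemma}\label{lem:ldp}
Let $\cB$ be a cut-norm ball around a constant, let $\mathcal A\subseteq\cB$ be a set of graphs, and write $Z(\mathcal A)=\sum_{x\in\mathcal A}e^{n^2\sH(x)}$. Then
\[
 \log Z(\mathcal A)\le n^2\sup\cF(W)+O(n^{5/3}),
\]
where the supremum is over $W\in\cB$ within cut norm $2n^{-1/3}$ of $\mathcal A$. Moreover, $\log Z(\cB)\ge n^2\cF(W)-O(n^{3/2})$ for any fixed $W\in\cB$ with values in $(0,1)$ which is constant or of the form $W^{y,\eps}$.
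\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ldp}]
We use the greedy argument of Frieze and Kannan \cite{FK99}, with $\delta=n^{-1/3}$. Start from $D=0$. As long as $\|x-D\|_\square>\delta$, adding $\pm\delta\mathbf 1_{S\times T}$ to $D$ for suitable $S,T\subseteq[n]$ lowers $\|x-D\|_2^2$ by at least $\delta^2$. The process stops within $\delta^{-2}$ steps, so grouping graphs by the final $D$ splits $\mathcal A$ into $e^{O(n^{5/3})}$ classes. The average $W$ of a class lies in $\cB$ and is within $2\delta$ of each member. By subadditivity of entropy, the class has at most $\exp(-n^2\iint I(W))$ members. This proves the upper bound.

For the lower bound, sample edges independently with the probabilities prescribed by $W$. With probability at least $\frac12$, the sample is within $O(n^{-1/2})$ of $W$ in cut norm (by Hoeffding's inequality and a union bound) and has log-probability $n^2\iint I(W)+O(n)$ (by Chebyshev's inequality). Sum over these samples.
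\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:strip} and Lemma \ref{lem:ldp}, $\log Z(\cB_p^\eta)\ge n^2(L(p)+c)$ for some $c>0$ and all large $n$. On the other hand, $\cF(W)\le\sH(W)-I(\oW)\le L(p)+O(\delta)$ if $\|W-p\|_\square\le2\delta$. So for small fixed $\delta$, a sample of $\cM(n,p)$ is with high probability at cut distance more than $\delta$ from $p$, while a sample of $\cG(n,p)$ is at distance $o(1)$. Changing one edge moves a graph by $2/n^2$ in cut norm, and the claim follows.
\end{proof}

Call a triple $(\sH,p,\cB)$ \emph{regular} if $\cB$ is a cut-norm ball around a constant, $\cB\supseteq\cB_p^{\eta/2}$, and for some $c>0$
\begin{equation}\label{eq:regular}
 \cF(W)\le L(p)-c\|W-p\|_2^2\qquad\text{for all }W\in\cB.
\end{equation}
We allow an additive constant in $\sH$. The ERGM conditioned on $\cB$ is then called a \emph{regular well}. By Proposition \ref{prop:gap}, the wells in Theorem \ref{thm:main}(b) are regular. All $O(\cdot)$ estimates for regular wells below are uniform over families in which the graphs $G_j$ and the constants $c,\eta$ are fixed, and $(\beta,p)$ stays in a compact subset of $\R^{K+1}\times(0,1)$.

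Applying \eqref{eq:regular} to constants and to $W^{y,\eps}$ gives $L'(p)=0$ and
\begin{equation}\label{eq:gaps}
 L''(p)\le-2c,\qquad V_p(y)-J_p(y)\le-2c(y-p)^2,\qquad 1-a\ge4c\sigma^2.
\end{equation}
Put $\xi_e=(x(e)-p)/\sigma$. For an edge $e=\{u,v\}$, define
\[
 \sD_u=\frac1n\sum_{w\ne u,v}\xi_{uw},\qquad \sD_v=\frac1n\sum_{w\ne u,v}\xi_{vw},\qquad
 \sC_e=\frac1n\sum_{w\ne u,v}\xi_{uw}\xi_{vw}.
\]
The following cavity argument is in the spirit of \cite{BNN24}; see also \cite{MZ26}.

\begin{lemma}\label{lem:cavity}
Let $\Gamma$ be the set of graphs with $\|x-p\|_\square\le n^{-1/8}$ and $|\sD_u|,|\sD_v|,|\sC_e|\le n^{-1/20}$ for every $e=\{u,v\}$. In a regular well, $\Gamma$ has probability $1-e^{-\Omega(n^{9/10})}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cavity}]
By Lemma \ref{lem:ldp} and \eqref{eq:regular}, the first condition fails with probability $e^{-\Omega(n^{7/4})}$. Fix $e=\{u,v\}$ and condition on the edges disjoint from $e$, assuming that some completion satisfies the first condition. Then all completions lie in $\cB$. Let $y_u,y_v$ be the densities of the neighborhoods of $u,v$ among the other vertices. Maps sending two or more vertices of $G_j$ into $e$ contribute $O(1)$ to $n^2\sH$. Applying the counting lemma to the maps sending exactly one vertex into $e$ gives
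\[
 n^2\sH(x)=\text{constant}+nP_p(y_u)+nP_p(y_v)+O(n^{7/8}).
\]
Dropping the error term changes probabilities by a factor $e^{O(n^{7/8})}$. After it is dropped, the two neighborhoods are independent, and uniform given their sizes. There are $e^{-2nI(y)+O(\log n)}$ neighborhoods of density $y$. By \eqref{eq:row} and \eqref{eq:gaps}, a deviation of order $n^{-1/20}$ in $y_u$ or $y_v$ thus has probability $e^{-\Omega(n^{9/10})}$. Given the sizes, the same bound holds for the density of the common neighborhood, by Hoeffding's hypergeometric tail bound. Since $\frac9{10}>\frac78$, a union bound over $e$ concludes.
\end{proof}

\section{Joint moments of the edges}\label{sec:moments}

In this section $X$ is a sample from a regular well. Write $\xi_S=\prod_{e\in S}\xi_e$. For a fixed graph $F$ without isolated vertices, having $\sv(F)$ vertices and $|F|$ edges, let $M(F)=\E[\xi_F(X)]$. By symmetry this does not depend on how $F$ is placed in $[n]$. Our goal is the following expansion.

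\begin{proposition}\label{prop:moments}
For each nonempty $F$ there are coefficients $M_i(F)$, continuous in $(\beta,p)$, such that $M(F)=\sum_{1\le i<d}M_i(F)n^{-i}+O(n^{-d})$ for every $d\ge1$. Moreover,
\[
 M_1(\wedge)=\frac a{1-a},\qquad M_1(\triangle)=b,\qquad M_1(F)=0\quad\text{if }\sv(F)\ge4.
\]
\end{proposition}

\subsection{Expanding the conditional probability of an edge}

Let $Y\sim\cG(n,p)$. With respect to the law of $Y$, the well has density proportional to $e^U\mathbf 1_\cB$, where
\begin{equation}\label{eq:U}
 U(x)=n^2\sH(x)-\E[n^2\sH(Y)]-2I'(p)(|x|-pN)=\sum_{S\ne\varnothing}n^{2-\sv(S)}u_S(1/n)\,\xi_S.
\end{equation}
The sum is over sets of at most $\se_*=\max_j\se_j$ edges, and $u_S$ is a polynomial depending only on the isomorphism type of $S$. To see this, note that a map from $G_j$ to $[n]$ which collapses no edge contributes $\beta_jn^{2-\sv_j}\prod(p+\sigma\xi_e)$ to $n^2\sH$, the product being over its distinct image edges. For each partition of the vertices of $G_j$ into fibers, the number of maps covering $S$ is a polynomial in $n$ of degree at most $\sv_j-\sv(S)$, and only injective maps attain this degree. Counting these shows that $u_S(0)$ is $0$ for an edge, $a$ for a wedge, $b$ for a triangle, and $2a_*$ for two disjoint edges, where $a_*=2\sigma^2\sH''(p)-2a$. By \eqref{eq:gaps},
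\begin{equation}\label{eq:astar}
 1-2a-a_*=-2\sigma^2L''(p)\ge4c\sigma^2.
\end{equation}

Fix $e=\{u,v\}$. A \emph{pattern} $R$ is a finite graph consisting of two non-adjacent roots $u,v$ and $\mathsf f(R)\ge0$ \emph{free} vertices, with no free vertex isolated. Set
\[
 [R]=n^{-\mathsf f(R)}\sum_\iota\xi_{\iota(R)},
\]
where $\iota$ ranges over injections of the free vertices into $[n]\setminus e$. Each $[R]$ is bounded, and $[\varnothing]=1$. The patterns $R_u,R_v,R_\triangle$ with one free vertex give $\sD_u,\sD_v,\sC_e$. Let $R_*$ be the pattern consisting of one edge between two free vertices.

Repeated edges in a product can be removed using
\begin{equation}\label{eq:square}
 \xi_e^2=1+\kappa\xi_e,\qquad\kappa=(1-2p)/\sigma.
\end{equation}
Grouping pairs of injections by their overlap, we see that finite sums $\sum_R\pi_R(1/n)[R]$ with polynomial coefficients form an algebra. In it, $[R][R']$ equals $[R\cup R']$ plus $1/n$ times another element, where $R\cup R'$ is obtained by gluing at the roots.

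Let $\theta_e=\E[\xi_e\mid X(e'),\,e'\ne e]$, so that $p+\sigma\theta_e$ is the conditional probability of $e$.

\begin{lemma}\label{lem:theta}
On $\Gamma$ we have $\partial_eU=O(n^{-1/20})$. For each $d\ge1$ there are finitely many polynomials $\pi_R$, continuous in $(\beta,p)$, such that on $\Gamma$
\[
 \theta_e=\sum_R\pi_R(1/n)[R]+O(n^{-d}).
\]
For $R=\varnothing,R_u,R_v,R_\triangle,R_*$, the value of $\pi_R(0)$ is $0,a,a,b,a_*$ respectively.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
By \eqref{eq:U}, $\sigma\partial_eU$ belongs to the algebra and has the five stated coefficients. If $R$ has an edge between two free vertices, summing first over these two vertices gives $[R]=O(\|x-p\|_\square+1/n)$. Any other nonempty $[R]$ is a nonconstant monomial in $\sD_u,\sD_v,\sC_e$, up to $O(1/n)$. This proves the first claim.

On $\Gamma$ both $x^{\pm e}$ lie in $\cB$, so $\theta_e=\phi(\sigma\partial_eU)$, where
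\[
 \phi(h)=\frac1\sigma\Big(\frac{pe^{h/\sigma}}{1-p+pe^{h/\sigma}}-p\Big)=h+O(h^2).
\]
Expand $\phi$ to order $20d$. None of the five patterns is a union of two nonempty ones, so the nonlinear terms do not affect their leading coefficients.
\end{proof}

\subsection{A triangular system}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We first show that moments of large graphs are negligible:
\begin{equation}\label{eq:large}
 M(F)=O\big(n^{-|F|/(20\se_*)}\big).
\end{equation}
Condition on the edges outside $F$. By Lemma \ref{lem:cavity}, we may assume that some completion lies in $\Gamma$. All completions then lie in $\cB$, and they satisfy $\partial_eU=O(n^{-1/20})$, because flipping an edge changes $\partial_eU$ by $O(1/n)$. The conditional law therefore has density proportional to $e^{U_0}$ with respect to the product measure, where $U_0=O(n^{-1/20})$ has degree at most $\se_*$. Under the product measure, $\xi_F$ is orthogonal to $U_0^i$ whenever $i\se_*<|F|$. Expanding the exponential gives \eqref{eq:large}.

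Now pick an edge $e=\{u,v\}$ of $F$ and insert Lemma \ref{lem:theta} into the identity $M(F)=\E[\xi_{F\setminus e}\theta_e]$. Let $F[R]$ be obtained from $F$ by replacing $e$ with $R$, using new free vertices, and deleting isolated vertices. The injections which avoid the vertices of $F$ contribute $M(F[R])$ to $\E[\xi_{F\setminus e}[R]]$, up to a polynomial factor $1+O(1/n)$. By \eqref{eq:square}, the others contribute $1/n$ times a combination of moments, possibly including $M(\varnothing)=1$, with coefficients polynomial in $1/n$.

A nonempty pattern has at least two non-isolated vertices, so $\sv(F[R])\ge\sv(F)$. Equality holds exactly when $R$ has one edge and every root not on that edge is a leaf of $F$. In that case $F[R]\cong F$. Moving these terms to the left, we obtain
\begin{equation}\label{eq:system}
 \lambda_FM(F)=\sum_{R:\,\sv(F[R])>\sv(F)}\pi_R(0)M(F[R])+\frac1n\sum_{F'}\pi_{F,F'}(1/n)M(F')+O(n^{-d}).
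\end{equation}
Both sums are finite and the $\pi_{F,F'}$ are polynomials. The factor $\lambda_F$ is $1$, $1-a$ or $1-2a-a_*$, according to whether $e$ has zero, one or two endpoints which are leaves. It is bounded away from zero by \eqref{eq:gaps} and \eqref{eq:astar}.

Suppose that every moment is a polynomial in $1/n$, with continuous coefficients, up to $O(n^{-(d-1)})$. For $d=1$ this is trivial. By \eqref{eq:large}, all but finitely many $F$ have $M(F)=O(n^{-d})$. For the remaining $F$, taken in decreasing order of $\sv(F)$, equation \eqref{eq:system} gives an expansion up to $O(n^{-d})$. This proves by induction that the expansions exist. The step $d=1$ shows that $M(F)=O(1/n)$ for nonempty $F$.

Comparing coefficients of $1/n$ in \eqref{eq:system} now gives
\[
 \lambda_FM_1(F)=\sum_{R:\,\sv(F[R])>\sv(F)}\pi_R(0)M_1(F[R])+\pi_{F,\varnothing}(0).
\]
Let $|F|\ge2$. After reduction by \eqref{eq:square}, the product $\xi_{F\setminus e}\xi_{\iota(R)}$ has constant term $1$ if $\iota(R)=F\setminus e$, and $0$ otherwise. There are $O(1)$ such injections, each of weight $n^{-\mathsf f(R)}$. Hence $\pi_{F,\varnothing}(0)$ is $a$ for a wedge, $b$ for a triangle, and $0$ if $\sv(F)\ge4$. Downward induction gives $M_1(F)=0$ for $\sv(F)\ge4$, and the other two values follow.
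\end{proof}

\begin{corollary}\label{cor:Z}
For regular wells, $\log Z(\cB)=n^2L(p)+nL_1(p)+L_2+O(1/n)$, where $L_2$ is continuous in $(\beta,p)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
By \eqref{eq:U},
\[
 \log Z(\cB)=\E[n^2\sH(Y)]-(n^2-n)I(p)+\log\E[e^{U(Y)}\mathbf 1_{Y\in\cB}].
\]
The first term is $n^2$ times a polynomial in $1/n$. Counting the maps with at most one collision shows that it begins with $n^2\sH(p)+n\sH_1(p)$.

For $\lambda\in[0,1]$, consider the Hamiltonian $\lambda\sH(W)+(1-\lambda)I'(p)\oW$. It satisfies \eqref{eq:regular} with constant $\min(c,1)$, by Pinsker's inequality, and it has $\lambda U,\lambda a,\lambda b$ in place of $U,a,b$. Write $\E_\lambda$ for expectation in its well. The last term above equals $\int_0^1\E_\lambda[U]\,d\lambda+\log\P[Y\in\cB]$, and $\P[Y\notin\cB]=e^{-\Omega(n^2)}$. There are $\frac12n^3+O(n^2)$ wedges and $\frac16n^3+O(n^2)$ triangles on $[n]$, so \eqref{eq:U} and Proposition \ref{prop:moments} give
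\[
 \E_\lambda[U]=n\Big(\frac{\lambda a^2}{2(1-\lambda a)}+\frac{\lambda b^2}6\Big)+C(\lambda,\beta,p)+O(1/n)
\]
with $C$ continuous. Integrating over $\lambda$ gives the remaining terms of \eqref{eq:L1}.
\end{proof}

\section{Wasserstein distance in non-critical wells}\label{sec:was}

We now isolate the properties of a well which determine its distance to $\cG(n,p)$. Write $O_2(\delta)$ for a random variable whose $L^2$ norm is $O(\delta)$, and put
\[
 \tau_e^{a,b}=a(\sD_u+\sD_v)+b\,\sC_e.
\]
For $a<1$ and $b\in\R$, say that a sequence of random graphs $X$ \emph{has type} $(a,b)$ if its law is invariant under relabeling and
\begin{enumerate}[label=(T\arabic*)]
\item $M(F)=O(n^{-1})$ for nonempty $F$, and $M(F)=O(n^{-2})$ if $\sv(F)\ge4$;
\item $\theta_e=\tau_e^{a,b}+O_2(1/n)$.
\end{enumerate}
Here $M$ and $\theta_e$ are defined from the law of $X$ as before. We keep the notation $s=(1-a)^{-1/2}$.

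\subsection{Local statistics and resampling}

\begin{lemma}\label{lem:type}
A regular well has type $(a(p),b(p))$. If $X$ has type $(a,b)$, then:
\begin{enumerate}[label=(\roman*)]
\item $\sD_u$, $\sC_e$ and $\theta_e$ have $L^4$ norm $O(n^{-1/2})$.
\item With sums over $w\ne u,v$, and with $\Pi_w$ any one of $\xi_{uw}$, $\xi_{vw}$, $\xi_{uw}\xi_{vw}$,
\[
 \frac1n\sum_w\theta_{uw}=a\sD_u+O_2(1/n),\qquad\frac1n\sum_w\theta_{uw}\Pi_w=O_2(1/n).
\]
\item $\sqrt n\,\sD_u$, $\sqrt n(\sD_u+\sD_v)$ and $\sqrt n\,\sC_e$ converge in law to centered Gaussians of variance $s^2$, $2s^2$ and $1$.
\end{enumerate}
\end{lemma}

In ferromagnetic models, the limit theorem for $\sD_u$ is due to \cite{Win25b,MW26}.

\begin{proof}[Proof of Lemma \ref{lem:type}]
Property (T1) implies
\begin{equation}\label{eq:twofree}
 [R]=O_2(1/n)\qquad\text{if }\mathsf f(R)\ge2.
\end{equation}
Indeed, expand $\E[[R]^2]$ over pairs of injections. Pairs with disjoint images give moments of graphs with at least four vertices. A fraction $O(1/n)$ of pairs share exactly one vertex. Their edge sets differ, so they give only moments of nonempty graphs. The remaining pairs form a fraction $O(n^{-2})$.

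Regular wells satisfy (T1) by Proposition \ref{prop:moments}. They then satisfy (T2) by \eqref{eq:twofree} and Lemmas \ref{lem:cavity} and \ref{lem:theta}.

Up to $O(1/n)$, the squares $\sD_u^2$ and $\sC_e^2$ are patterns with two free vertices, so they are $O_2(1/n)$. Since $\theta_e$ and $\tau_e^{a,b}$ are bounded, (T2) gives the same for $\theta_e^2$. This proves (i).

For (ii), replace $\theta_{uw}$ by $\frac1n\sum_{w'}(a\xi_{uw'}+a\xi_{ww'}+b\xi_{uw'}\xi_{ww'})$. Up to $O(1/n)$, each resulting term is a multiple of a pattern with two free vertices $w,w'$, except for the term $a\sD_u$ in the first sum.

Each variable in (iii) has the form $S=n^{-1/2}\sum_{f\in\mathcal I}\xi_f\Pi_f$. In the first two cases $\Pi_f=1$, and in the third $\mathcal I=\{uw:w\ne u,v\}$ and $\Pi_{uw}=\xi_{vw}$. Let $\psi$ be smooth and compactly supported. The conditional variance of $\xi_f$ is $1+\kappa\theta_f-\theta_f^2$, so Taylor expansion in $\xi_f$, together with (i), gives
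\[
 \E[(\xi_f-\theta_f)\Pi_f\psi(S)]=n^{-1/2}\E[\Pi_f^2\psi'(S)]+O(1/n).
\]
Sum over $f$, and use (ii) and $\frac1n\sum_w\xi_{vw}^2=1+\kappa\sD_v+O(1/n)$. We get $\E[S\psi(S)]=\varsigma^2\E[\psi'(S)]+o(1)$, where $\varsigma^2$ is the stated variance. Tightness and Stein's characterization of the Gaussian finish the proof.
\end{proof}

For $\rho\in[0,1]$, let $X^\rho$ be obtained from $X$ by keeping each coordinate with probability $\rho$, and otherwise resampling it as a Bernoulli$(p)$ variable, independently. Let $\theta_e^\rho$ be the analogue of $\theta_e$ for $X^\rho$. The next proposition is the key to the results of this section.

\begin{proposition}\label{prop:noise}
If $X$ has type $(a,b)$, then $X^\rho$ has type $(a_\rho,b_\rho)$, where
\[
 a_\rho=\frac{\rho^2a}{1-a+\rho^2a},\qquad b_\rho=\rho^3b.
\]
More precisely, $\theta_e^\rho=\tau_e^{a_\rho,b_\rho}(X^\rho)+O_2(\rho/n)$, uniformly in $\rho$.
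\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Resampling multiplies $M(F)$ by $\rho^{|F|}$, so (T1) holds uniformly. Write $\xi$ and $\zeta$ for the normalized edge variables of $X$ and $X^\rho$. Since the noise is independent across edges,
\begin{equation}\label{eq:project}
 \theta_e^\rho=\rho\,\E[\theta_e\mid\zeta_{e'},\,e'\ne e].
\end{equation}
By (T2), it suffices to find the conditional means of $\sD_u(X)$ and $\sC_e(X)$ given $\zeta$.

Fix an edge $f$. Given the other edges of $X$, the variable $\xi_f$ has density $1+\theta_f\xi_f$ relative to the Bernoulli law, and the likelihood of $\zeta_f$ is proportional to $1+\rho\xi_f\zeta_f$. Bayes' rule and \eqref{eq:square} give
\begin{equation}\label{eq:bayes}
 \E[\xi_f\mid\zeta,(\xi_{f'})_{f'\ne f}]
 =\frac{\rho\zeta_f+\theta_f+\kappa\rho\theta_f\zeta_f}{1+\rho\theta_f\zeta_f}
 =\rho\zeta_f+\theta_f\big(1-\rho^2+\kappa\rho(1-\rho)\zeta_f\big)+O(\theta_f^2).
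\end{equation}
The error bound follows from Taylor expansion when $\theta_f$ is small, and from boundedness otherwise. By Lemma \ref{lem:type}(i), the error is $O_2(1/n)$.

The second estimate of Lemma \ref{lem:type}(ii) remains true if some factors $\xi$ in $\Pi_w$ are replaced by the corresponding $\zeta$. Indeed, given $X$, the new $\Pi_w$ are independent and bounded, and their means are a fixed power of $\rho$ times the old ones. The conditional variance of the average is $O(n^{-2}\sum_w\theta_{uw}^2)$, which has expectation $O(n^{-2})$.

Averaging \eqref{eq:bayes} over $f=uw$ therefore gives
\[
 \E[\sD_u(X)\mid\zeta]=\rho\,\sD_u(X^\rho)+(1-\rho^2)a\,\E[\sD_u(X)\mid\zeta]+O_2(1/n).
\]
This can be solved for $\E[\sD_u(X)\mid\zeta]$, as $1-a+\rho^2a\ge\min(1,1-a)>0$. Applying \eqref{eq:bayes} first to $uw$ and then to $vw$ gives
\[
 \E[\sC_e(X)\mid\zeta]=\frac\rho n\sum_w\zeta_{uw}\E[\xi_{vw}\mid\zeta]+O_2(1/n)=\rho^2\sC_e(X^\rho)+O_2(1/n).
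\]
The main terms do not involve $\zeta_e$, so substituting them into \eqref{eq:project} finishes the proof.
\end{proof}

\subsection{Upper bounds}

Expanding a function $f$ in the monomials $\xi_S$ shows that
\begin{equation}\label{eq:flow}
 \rho\frac{d}{d\rho}\E[f(X^\rho)]=\sigma\sum_e\E[\zeta_e\,\partial_ef(X^\rho)]=\sigma\sum_e\E[\theta_e^\rho\,\partial_ef(X^\rho)].
\end{equation}
Put $s_\rho=(1-a_\rho)^{-1/2}$. Then $s_\rho^2=1+\rho^2(s^2-1)$, so $a_\rho s_\rho=\rho\,ds_\rho/d\rho$. Consequently
\begin{equation}\label{eq:length}
 \int_0^1\big(\sqrt2\,|a_\rho|s_\rho+|b_\rho|\big)\frac{d\rho}\rho=\sqrt2\,|s-1|+\frac{|b|}3.
\end{equation}

\begin{proposition}\label{prop:upper}
If $X$ has type $(a,b)$, its distance to $\cG(n,p)$ satisfies the upper bound in \eqref{eq:constants}. For regular wells, the distance is $O(n^{3/2})$ uniformly.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
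By \eqref{eq:flow}, the distance is at most $\sigma N\int_0^1\E|\theta_e^\rho|\,d\rho/\rho$. Proposition \ref{prop:noise} and Lemma \ref{lem:type}(i) give $\sqrt n\|\theta_e^\rho\|_2=O(\rho)$ uniformly, which proves the second claim. For fixed $\rho$, Lemma \ref{lem:type}(i) and (iii) give
\begin{equation}\label{eq:speed}
 \limsup_n\sqrt n\,\|\theta_e^\rho\|_r\le\|\mathcal N(0,1)\|_r\big(\sqrt2\,|a_\rho|s_\rho+|b_\rho|\big),\qquad r=1,2.
\end{equation}
Since $\|\mathcal N(0,1)\|_1=\sqrt{2/\pi}$, the first claim follows from the reverse Fatou lemma and \eqref{eq:length}.
\end{proof}

To compare two graphs of the same type, we undo the resampling by a Markov process which depends only on $(p,a,b)$. This combines the comparison of generators in \cite{RR19,BN19} with the time reversal used in denoising models \cite{CBD22}.

\begin{proposition}\label{prop:same}
If $X$ and $X'$ have the same type, their laws are at distance $O(n)$.
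\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:same}]
Write $\rho=\exp(-t)$, and let $r_e^t(x)$ be the point of $[0,1]$ nearest to $p+2\sigma\tau_e^{a_\rho,b_\rho}(x)$. Given $f_0$ with $\Lip(f_0)\le1$, solve the linear equation
\[
 \frac{d}{dt}f_t=\mathcal L_tf_t,\qquad\mathcal L_tf(x)=\sum_e\big(r_e^t(x)-x(e)\big)\partial_ef(x).
\]
For $\delta\le1/N$, the operator $1+\delta\mathcal L_t$ is a Markov kernel: it selects each edge $e$ with probability $\delta$ and resamples it with mean $r_e^t$. Flipping $e$ leaves $r_e^t$ unchanged, and changes at most $2n$ of the other $r_{e'}^t$, each by $O(\rho^2/n)$. Two graphs differing only at $e$ can thus be coupled to have expected distance at most $1-\delta+C\delta\rho^2$ after one step. Letting $\delta\to0$, we find
\[
 \Lip(f_t)\le\exp\Big(\int_0^t(-1+Ce^{-2t'})\,dt'\Big)=O(e^{-t}).
\]
No smallness of $C$ is needed. By \eqref{eq:flow},
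\[
 \frac d{dt}\E[f_t(X^\rho)]=\sum_e\E\Big[\big(r_e^t(X^\rho)-p-2\sigma\theta_e^\rho\big)\partial_ef_t(X^\rho)\Big].
\]
The truncation in $r_e^t$ changes it by $O((\tau_e^{a_\rho,b_\rho})^2)$, which has mean $O(1/n)$. By Proposition \ref{prop:noise}, the derivative is therefore $O(ne^{-t})$. The same holds for $X'$, with the same $f_t$. Integrating, we get $|\E f_0(X)-\E f_0(X')|\le O(n)+N\Lip(f_t)$. Let $t\to\infty$.
\end{proof}

\subsection{A Lipschitz version of the signed triangle count}

For $y\in\R^N$, let $\bA(y)$ be the symmetric matrix with zero diagonal and entries $y_e/\sqrt n$. Set
\[
 T(y)=\frac n6\tr\bA(y)^3=n^{-1/2}\sum_{u<v<w}y_{uv}y_{vw}y_{uw},
\]
and for a graph $x$ write $T(x)=T(\xi(x))$. The derivative $\partial_eT(x)=\sqrt n\,\sC_e/\sigma$ is typically of order one but is unbounded. Below, $C_p$ denotes constants depending only on $p$.

\begin{lemma}\label{lem:lipschitz}
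For each $\ell\ge1$ there are functions $f_\ell$ of $n$-vertex graphs with $\Lip(f_\ell)\le C_p\ell$ such that, for $X$ of any type $(a,b)$,
\[
 \limsup_{n\to\infty}\frac1N\sum_e\E\big[(\partial_e(T-f_\ell)(X))^2\big]\le C_p\ell^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lipschitz}]
Let $\omega_e$ be independent and uniform on $[-\frac1{2\sigma},\frac1{2\sigma}]$. The point $\xi+\omega$ lies in the box $\|y\|_\infty\le2/\sigma$. In this proof, norms of vectors are unnormalized.

\emph{Construction.} Put $\Lambda=4/\sigma$. Let $h(0)=h'(0)=0$ and $h''(t)=\max(-\Lambda,\min(t,\Lambda))$, and set $\Phi_0(y)=n\tr h(\bA(y))$. Then $\nabla_e\Phi_0=2\sqrt n\,h'(\bA)_e$. A $\Lambda$-Lipschitz real function acts on symmetric matrices as a $\Lambda$-Lipschitz map in the Hilbert--Schmidt norm, so $\nabla\Phi_0$ is $2\Lambda$-Lipschitz. Hence
\[
 \Phi_1(y)=\Phi_0(y)+2\Lambda\|y\|_2^2
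\]
is $2\Lambda$-strongly convex and has $6\Lambda$-Lipschitz gradient. With $\ell_1=\ell+8\Lambda/\sigma$, form the infimal convolution
\[
 \Phi_2(y)=\min_z\big\{\Phi_1(y-z)+\ell_1\|z\|_1\big\}.
\]
It is convex and $\ell_1$-Lipschitz for $\|\cdot\|_1$. Define $f_\ell(x)=\E_\omega[\Phi_2(\xi+\omega)-2\Lambda\|\xi+\omega\|_2^2]$. Then $\Lip(f_\ell)\le C_p\ell$. As $T$ is multilinear,
\[
 (T-f_\ell)(x)=\E_\omega[\Psi(\xi+\omega)],\qquad\Psi=(T-\Phi_0)+(\Phi_1-\Phi_2).
\]

\emph{The gradient of $\Psi$.} Let $z$ be the minimizer defining $\Phi_2(y)$. The convex function $\Phi_2$ is touched from above at $y$ by $\Phi_1(\cdot-z)+\ell_1\|z\|_1$. So it is differentiable, with $\nabla\Phi_2(y)=\nabla\Phi_1(y-z)$. Optimality of $z$ gives $\langle\nabla\Phi_1(y-z),z\rangle=\ell_1\|z\|_1$. By strong convexity,
\[
 2\Lambda\|z\|_2^2\le\langle\nabla\Phi_1(y),z\rangle-\ell_1\|z\|_1\le\big\|(|\nabla\Phi_1(y)|-\ell_1)_+\big\|_2\|z\|_2,
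\]
where absolute values and positive parts are taken coordinatewise. Since $\|\nabla(\Phi_1-\Phi_2)(y)\|_2\le6\Lambda\|z\|_2$, on the box we get
\begin{equation}\label{eq:grad}
 \|\nabla\Psi\|_2\le4\|\nabla(T-\Phi_0)\|_2+3\big\|(|\nabla T|-\ell)_+\big\|_2.
\end{equation}

Now take $y=\xi(X)+\omega$, and let $\lambda_i$ be the eigenvalues of $\bA(y)$. Since $t^2/2-h'(t)=(|t|-\Lambda)_+^2/2$,
\[
 \|\nabla(T-\Phi_0)(y)\|_2^2\le n\sum_i(|\lambda_i|-\Lambda)_+^4.
\]
We claim that $\E\sum_i\lambda_i^6=O(n)$. Expand the trace over closed walks of length six, each carrying a factor $n^{-3}$. By (T1), the product of the $y_e$ along a walk on six vertices has mean $O(n^{-2})$. A walk on five vertices uses some edge exactly once, so its product has mean $O(n^{-1})$. There are $O(n^4)$ other walks, which proves the claim.

Also $\E\sum_i(|\lambda_i|-\Lambda)_+^2=o(n)$. For $\cG(n,p)$ in place of $X$, this follows from convergence of moments in Wigner's semicircle law, since the $y_e$ are then independent, centered and bounded by $\Lambda/2$. It transfers to $X$ by the Hoffman--Wielandt inequality, because Proposition \ref{prop:upper} couples the two matrices with mean squared Hilbert--Schmidt distance $O(\sqrt n)$. By Cauchy--Schwarz, these two estimates give $\E\|\nabla(T-\Phi_0)(y)\|_2^2=o(n^2)$.

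For the second term of \eqref{eq:grad}, write $\nabla_eT(y)=\sqrt n\,\sC_e+\Xi_e$. Given $X$, the variable $\Xi_e$ is $n^{-1/2}$ times a sum of $n-2$ independent centered terms bounded by $C_p$, so $\E[\Xi_e^4]\le C_p$. With Lemma \ref{lem:type}(i) and (iii), this gives $\limsup_n\E[(|\nabla_eT(y)|-\ell)_+^2]\le C_p\ell^{-2}$. Altogether,
\begin{equation}\label{eq:gradmean}
 \limsup_n\frac1N\E\|\nabla\Psi(y)\|_2^2\le C_p\ell^{-2}.
\end{equation}

\emph{Discrete derivatives.} For the two values of $x(e)$, the coordinate $y_e$ is uniform on two adjacent intervals of length $1/\sigma$. Let $\mathcal J$ be their union. By Cauchy--Schwarz,
\[
 (\partial_e(T-f_\ell)(x))^2\le\frac2\sigma\,\E_\omega\int_{\mathcal J}\nabla_e\Psi(y)^2\,dy_e.
\]
On the event $\sigma|\theta_e|\le\frac12\min(p,1-p)$, the conditional density of $y_e$ given the other edges of $X$ is at least $1/C_p$ on $\mathcal J$. This event therefore contributes at most $C_p\E[\nabla_e\Psi(y)^2]$ to the mean of the left side. Its complement has probability $O(n^{-2})$ by Lemma \ref{lem:type}(i), and the left side is always $O(n)$. Now apply \eqref{eq:gradmean}.
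\end{proof}

\subsection{Proofs of the non-critical results}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and Theorem \ref{thm:two}]
The wells are regular, so Lemma \ref{lem:type} applies, and $\cG(n,p)$ has type $(0,0)$. All the upper bounds follow from Propositions \ref{prop:upper} and \ref{prop:same} and the triangle inequality.

Let $X\sim\cM(n,p)$ and $Y\sim\cG(n,p)$. The function $g(x)=\frac12\sum_u|\deg_u(x)-p(n-1)|$ has $\Lip(g)\le1$, and Lemma \ref{lem:type}(i) and (iii) give
\begin{equation}\label{eq:degtest}
 \E g(X)-\E g(Y)=\Big(\frac{\sigma(s-1)}{\sqrt{2\pi}}+o(1)\Big)n^{3/2}.
\end{equation}
This is the first lower bound in \eqref{eq:constants}.

By Proposition \ref{prop:moments}, $\E T(X)-\E T(Y)=(b/6+o(1))n^{3/2}$. Apply \eqref{eq:flow} to $T-f_\ell$, and use Cauchy--Schwarz, \eqref{eq:speed} with $r=2$, and Lemma \ref{lem:lipschitz} for each $X^\rho$. The reverse Fatou lemma applies because $\sqrt n\|\theta_e^\rho\|_2/\rho$ and $\|\partial_e(T-f_\ell)(X^\rho)\|_2$ are bounded uniformly in $n$ and $\rho$. With \eqref{eq:length}, we obtain
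\begin{equation}\label{eq:tritest}
 \limsup_n\Big|\frac{\E f_\ell(X)-\E f_\ell(Y)}{n^{3/2}}-\frac b6\Big|\le\frac{C_p}\ell\big(|s-1|+|b|\big).
\end{equation}
If $|s-1|\le|b|$, choose $\ell$, depending only on $p$, so that the right side is at most $|b|/12$. This gives the lower bound $c_p|b|$. If $|s-1|>|b|$, that bound follows from \eqref{eq:degtest}.

Finally, consider two wells. If their values of $a$ differ, then $g$ separates them at order $n^{3/2}$ by \eqref{eq:degtest}. If their values of $b$ differ, then $f_\ell$ does so for a large fixed $\ell$, by \eqref{eq:tritest}.
\end{proof}

\begin{remark}
In \cite[Sections 5.1--5.2]{Win26}, $\Delta_n$ is identified, up to a negligible error, with $\sigma\sum_e\E|\theta_e|$. This identity does not hold in general. For $b=0$ and $a>0$, the sum is asymptotic to $\sigma as\,n^{3/2}/\sqrt\pi$, which exceeds our upper bound by the factor $1+1/s$. The reason is that, under a coupling, the other edges of $Y$ may carry information about $X(e)$. The main theorem of \cite{Win26} is unaffected, since the sum is a valid upper bound and the degree argument given there proves the lower bound.
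\end{remark}

\section{Wasserstein distance in critical wells}\label{sec:critical}

We now reduce the critical case to the regular one by conditioning on a noisy observation of the edge density. Adding a Gaussian variable to the order parameter is a classical device for mean-field models \cite{EN78}. Here it is useful because the conditional laws are again ERGM wells.

\subsection{Decomposition into regular wells}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Take $\eta$ so small that Proposition \ref{prop:gap} holds and $L$ is concave on $[p-\eta,p+\eta]$. For $q\in\mathcal I=[p-\eta/2,p+\eta/2]$, put
\[
 r(q)=q-\tfrac12L'(q),\qquad\sH^q(W)=\sH(W)-(\oW-r(q))^2.
\]
Since $\oW^2$ is the density of two disjoint edges, $\sH^q$ is an ERGM Hamiltonian. The function $w\mapsto L(w)-(w-r(q))^2$ has derivative zero at $q$, and second derivative at most $-2$ on $[p-\eta,p+\eta]$. By Proposition \ref{prop:gap}, the triples $(\sH^q,q,\cB_p^\eta)$ are therefore regular, uniformly in $q\in\mathcal I$. Denote their wells by $\mu_q$ and their partition functions by $Z_q$. The added terms leave $a$ and $b$ unchanged, and add $2q(q-r(q))=qL'(q)$ to $\sH_1(q)$. So Corollary \ref{cor:Z} gives
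\begin{equation}\label{eq:Zq}
 \log Z_q=n^2\big(L(q)-\tfrac14L'(q)^2\big)+n\big(L_1(q)+qL'(q)\big)+L_2(q)+O(1/n),
\end{equation}
with $L_2$ continuous on $\mathcal I$.

Let $X\sim\cM(n,p)$, and let $S$ be the sum of $\overline X=2|X|/n^2$ and an independent centered Gaussian of variance $1/(2n^2)$. Given $S=r(q)$, the graph $X$ has law $\mu_q$, and the density of $S$ at $r(q)$ is proportional to $Z_q$. We have $r(\mathcal I)\supseteq\mathcal I$, because $r(p)=p$ and $r'\ge1$. By Proposition \ref{prop:gap} and Lemma \ref{lem:ldp}, $\P[S\notin\mathcal I]=e^{-\Omega(n^2)}$. Up to this error in total variation, $\cM(n,p)$ is thus the mixture $\E[\mu_Q]$, where $Q$ has density proportional to $r'(q)Z_q$ on $\mathcal I$.

By Proposition \ref{prop:upper}, $\dW(\mu_q,\cG(n,q))=O(n^{3/2})$ uniformly. Hence $\cM(n,p)$ is within $O(n^{3/2})$ of the mixture $\E[\cG(n,Q)]$, which is within $N\E|Q-p|$ of $\cG(n,p)$. In the other direction, the mean number of edges under $\mu_q$ is $qN+O(n)$, by Proposition \ref{prop:moments}. Testing against the $1$-Lipschitz function $\big||x|-pN\big|$ and using Jensen's inequality, we conclude that
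\begin{equation}\label{eq:sandwich}
 N\,\E|Q-p|-O(n)\le\Delta_n\le N\,\E|Q-p|+O(n^{3/2}).
\end{equation}

As $\alpha\le\frac12$, it remains to show that $n^\alpha\E|Q-p|\to\gamma$. We have $L'(p+t)=O(|t|^{2k-1})$, where $2k-1\ge m+1$ and $4k-2\ge2k+1$. By \eqref{eq:Zq}, the density of $Q-p$ at $t$ is therefore proportional to $(1+O(1/n))\,g(t)e^{\psi_n(t)}$, with $g$ continuous and positive and
\[
 \psi_n(t)=-n^2\big(At^{2k}+O(|t|^{2k+1})\big)+n\big(Bt^m+O(|t|^{m+1})\big).
\]
The implied constants in $\psi_n$ do not depend on $\eta$, which we take small. Substitute $t=n^{-\alpha}y$ and consider the three rows of the table.

In the first row, $\psi_n/n^{1-m\alpha}\to By^m-Ay^{2k}$ locally uniformly, and $1-m\alpha>0$. This ratio is everywhere at most $C|y|^m-\frac12Ay^{2k}$. All maximizers of the limit have $|y|=\gamma$, so Laplace's method gives the claim.

In the second row, $\psi_n\to By^m$ and $\psi_n\le\frac12By^m$. In the third, $\psi_n\to By^k-Ay^{2k}$ and $\psi_n\le C|y|^k-\frac12Ay^{2k}$. In both cases the claim follows by dominated convergence.
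\end{proof}

\subsection{Ferromagnetic critical points}

To finish, we show that ferromagnetic critical points always have $m=1$. For injective counts this is shown in \cite{MZ26}. In our setting, non-injective maps add terms to $L_1'$ which may be positive, and we control them using global optimality.

\begin{proof}[Proof of Corollary \ref{cor:ferro}]
Lemma \ref{lem:ferro} gives $\chi(p)<1$, and $a>0$ by assumption. In view of Theorem \ref{thm:main}, we only need to prove that $L_1'(p)<0$ when $k\ge2$.

Put $t=(1-p)/p$. Since $L''(p)=0$, the numbers $2t\beta_j\se_j(\se_j-1)p^{\se_j}$ sum to $1$. Choose a random graph $G$ among the $G_j$ with these probabilities, and let it have $\se\ge2$ edges, $\mathsf s$ wedges and $\mathsf t$ triangles. The equation $L'''(p)=0$ reads
\begin{equation}\label{eq:third}
 t\,\E[\se-2]=1-t,
\end{equation}
so $t\le1$. Define $\nu_i=t^i\,\E[(\se-2)_i]/(i+2)!$, where $(\cdot)_i$ is the falling factorial. Expanding $\sH(1)=\sH(p(1+t))$ and using $L'(p)=0$, the inequality $L(1)\le L(p)$ becomes
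\[
 \sum_{i\ge0}\nu_i\le\frac{\log(1+t)}t\le1-\frac t6.
\]
As $\nu_0=\frac12$ and $\nu_1=\frac{1-t}6$, we get $\sum_{i\ge2}\nu_i\le\frac13$.

Differentiating \eqref{eq:L1} and using $I'(p)=\sH'(p)$, we find
\begin{equation}\label{eq:derivative}
 2tp\,L_1'(p)=-1+\E\Big[\sum_{\{u,v\}\notin\mathcal E(G)}\frac{(\se-\sk)(1+t)^{\sk}-\se}{\se(\se-1)}\Big]
 +\frac{tp\,a\,a'(p)}{1-a}+\frac{tp\,b\,b'(p)}3,
\end{equation}
where $\sk=\sk(u,v)$. For the last two terms, note that $6\mathsf t\le2\mathsf s\le\se(\se-1)$. Hence $0\le a\le\frac12$, $0\le b\le\frac12\sqrt t$, and
\begin{align*}
 p\,a'(p)&=\frac12\,\E\Big[\frac{2\mathsf s}{\se(\se-1)}\Big(\se-1-\frac1t\Big)\Big]\le\frac12\,\E[\se-2],\\
 p\,b'(p)&=\frac{\sqrt t}2\,\E\Big[\frac{6\mathsf t}{\se(\se-1)}\Big(\se-\frac32-\frac3{2t}\Big)\Big]\le\frac{\sqrt t}2\,\E[\se-2].
\end{align*}
By \eqref{eq:third}, these two terms are at most $(1-t)/2$ and $t/12$ respectively.

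For the expectation in \eqref{eq:derivative}, a non-adjacent pair $u,v$ with $\sk$ common neighbors determines $\sk$ wedges $\{uw,vw\}$ and $\sk(\sk-1)$ pairs of disjoint edges $\{uw,vw'\}$. Each wedge arises at most once in this way, and each pair of disjoint edges at most twice. Therefore $\sum\sk(\sk+1)\le\se(\se-1)$. Also $\sk\le\se/2$. For $1\le\sk\le\se/2$, the binomial theorem gives
\[
 \frac{(\se-\sk)(1+t)^\sk-\se}{\sk(\sk+1)}
 =\frac{(\se-\sk)t-1}{\sk+1}+\frac{(\se-\sk)(\sk-1)t^2}{2(\sk+1)}+\sum_{i=3}^\sk\frac{\se-\sk}{\sk(\sk+1)}\binom\sk it^i.
\]
Since $t\le1$, the first two terms sum to at most $(\se-2)t/2$. Using $\sk-l\le(\se-l-1)/2$ for $2\le l<i$, the coefficient of $t^i$ in the last sum is at most
\[
 \frac{(\se-2)_{i-1}}{2^{i-2}\,i!}\le\frac{2(\se-2)_{i-1}}{(i+1)!}.
\]
The expectation in \eqref{eq:derivative} is thus at most $\frac{1-t}2+2t\sum_{i\ge2}\nu_i\le\frac{1-t}2+\frac{2t}3$. Adding the bounds gives
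\[
 2tp\,L_1'(p)\le-1+(1-t)+\frac{2t}3+\frac t{12}=-\frac t4<0,
\]
which finishes the proof.
\end{proof}

\end{document}
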